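\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lad}{\operatorname{Lad}}

\title{Alternating knots and the zeros of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Alexander polynomial of a prime link is a specialization of an $F$-polynomial with positive coefficients. For an alternating link, this positivity excludes negative real zeros. We prove that alternation imposes no other condition on the zeros: an integer polynomial $f$ with $f(0)\ne0$ divides the Alexander polynomial of an alternating knot if and only if $f(1)=\pm1$ and $f$ has no negative real zero. This solves, at the level of factors, Fox's problem of characterizing the Alexander polynomials of alternating knots, and it determines exactly the set of zeros considered in Hoste's conjecture. We also show that every rational Alexander module of a knot without negative eigenvalues is a direct summand of that of a prime alternating knot, and we determine the factors of the Alexander polynomials of positive knots.
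\end{abstract}

\maketitle

\section{Introduction}

We determine which numbers are zeros, and which polynomials are factors, of Alexander polynomials of alternating knots.

Our starting point is a theorem of Bazier-Matte and Schiffler \cite{BMS}. To each segment $i$ of a prime link diagram they attach a module $T(i)$ over a Jacobian algebra, whose submodules correspond to the Kauffman states. They show that the Alexander polynomial $\Delta$ is, up to a signed power of $t$, a specialization $F_{T(i)}|_t$ of the $F$-polynomial
\[F_{T(i)}=\sum_{M\subset T(i)}\mathbf{y}^{\underline{\dim}\,M}.\]
If the diagram is alternating, every variable $y_j$ specializes to $-t$ or to $-t^{-1}$. For $t<0$ all terms are then positive, and so $\Delta$ has no negative real zero. This fact goes back to Crowell and Murasugi \cite{Crowell,Murasugi}.

What else does alternation force? In 1962, Fox asked for a characterization of the Alexander polynomials of alternating knots \cite[Problem 12]{Fox}. Two conjectures have guided the work on this problem. Fox's trapezoidal conjecture concerns the coefficients. Hoste's conjecture, from 2002, concerns the zeros and predicted that their real parts exceed $-1$. It was disproved in \cite{HIS}, which leaves the question of what the true restrictions on the zeros are.

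Our main result says that positivity of the $F$-polynomial accounts for all of them.

\begin{theorem}\label{thm 1}
Let $f\in\Z[t]$ with $f(0)\neq0$. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ divides the Alexander polynomial of an alternating knot.
\item[(b)] $f$ divides the Alexander polynomial $F_{T(i)}|_t$ of a prime alternating knot.
\item[(c)] $f(1)=\pm1$ and $f$ has no negative real zero.
\end{itemize}
Moreover, $f$ divides the Alexander polynomial of a non-split alternating link if and only if $f$ has no negative real zero.
\end{theorem}

Recall that the condition $f(1)=\pm1$ holds for the factors of the Alexander polynomial of any knot. In terms of zeros, the theorem reads as follows.

\begin{corollary}\label{cor 2}
The zeros of the Alexander polynomials of alternating knots are exactly the numbers $1-\beta^{-1}$, where $\beta$ is an algebraic integer none of whose conjugates lies in the interval $[0,1]$. In particular, they are dense in $\CC$.
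\end{corollary}

We deduce Theorem~\ref{thm 1} from a statement about the rational Alexander module $A(L)$ of a link $L$. Away from the negative axis and the point $1$, this module cannot tell whether a link is alternating.

\begin{theorem}\label{thm 3}
Let $L$ be an oriented link, and let $f\in\Q[t]$ have no zero in $(-\infty,0]\cup\{1\}$. Then there is a prime alternating link $L'$, with as many components as $L$, such that
\[A(L')/fA(L')\;\cong\;A(L)/fA(L).\]
In particular, the module $A(K)$ of a knot $K$ is a direct summand of the module of an alternating knot if and only if $\Delta_K$ has no negative real zero.
\end{theorem}

The idea of the proof is to build an alternating tangle that behaves, modulo $f$, exactly like a clasp of the wrong handedness. Inserting copies of it turns any diagram into an alternating one. To find the tangle, we assign to tangles a value in a finite-dimensional algebra, and we study the convex cone spanned by the values of alternating tangles. A family of tangles that we call ladders shows that this cone is stable under division by $-(t+2+t^{-1})$. That number is positive only when $t$ is negative, and a theorem of P\'olya then forces the cone to be the whole algebra.

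The same method applies to positive knots, that is, knots having a diagram in which all crossings are positive.

\begin{theorem}\label{thm 4}
A polynomial $f\in\Z[t]$ with $f(0)\ne0$ divides the Alexander polynomial of a positive knot if and only if $f(1)=\pm1$ and $f$ has no positive real zero.
\end{theorem}

We have no control over the cofactor $\Delta/f$. Thus we do not characterize the Alexander polynomials of alternating knots themselves, and we do not decide the trapezoidal conjecture.

\subsubsection*{Relation to other work}
The polynomials $F_{T(i)}$ were identified with $F$-polynomials of cluster variables in \cite{BMS2,MMSV}, and \cite{BMS2} uses them to reprove Murasugi's theorem. The trapezoidal conjecture was proved for special alternating links in \cite{HMV}; see \cite{CFHKT} for its present status.

For 2-bridge knots, Lyubich and Murasugi \cite{LM} bounded the real parts of the zeros, and Ishikawa \cite{I2} proved Hoste's conjecture. The first counterexamples are due to Hirasawa, Ishikawa and Suzuki \cite{HIS}. Ishikawa \cite{I1} obtained infinitely many by computing Alexander colorings of Montesinos links tangle by tangle. That paper is the closest to ours, and we use colorings in the same spirit. We also recall a density statement being attributed to Ishikawa. We could not check its exact form, and we claim no priority for the last sentence of Corollary~\ref{cor 2}. The point of the present paper is that every admissible zero is attained exactly, together with any prescribed module structure.

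Our value of a tangle is a version of Conway's fraction \cite{Conway}, and the rules in Lemma~\ref{lem operations} are classical. The strategy of simulating a prescribed weight by a gadget is familiar from Sokal's work on chromatic roots \cite{Sokal}.

\medskip

Section~\ref{sect prelim} collects background. In Section~\ref{sect values} we define the value of a tangle and compute it for ladders. Alternating tangles are treated in Section~\ref{sect alt}, and the cone of their values in Section~\ref{sect cone}. Theorems~\ref{thm 1} and~\ref{thm 3} are proved in Section~\ref{sect main}, and Theorem~\ref{thm 4} in Section~\ref{sect positive}. We close with examples.

\section{Preliminaries}\label{sect prelim}

\subsection{Knots and links}\label{sect knots}
All links are oriented. A connected diagram has two checkerboard graphs, which are planar duals. We call a diagram, or its underlying projection, \emph{nonseparable} if it is connected, has at least two crossings, and one of these graphs has no loop and no cut vertex. The other graph then has the same property. By Menasco's theorem \cite{Menasco}, a nonseparable alternating diagram represents a prime non-split link.

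Every link has a nonseparable diagram. Indeed, start from a connected diagram whose checkerboard graph has no loop and at least two vertices. A Reidemeister II move adds two parallel edges between any two vertices of a common face, and such moves remove all cut vertices.

\subsection{The Alexander polynomial}\label{sect Alexander}
Let $\Lambda=\Q[t^{\pm1}]$. The \emph{rational Alexander module} $A(L)$ is the first rational homology of the infinite cyclic cover of the complement of $L$ defined by the total linking number. It is a finitely generated $\Lambda$-module whose order is the Alexander polynomial $\Delta_L\in\Z[t^{\pm1}]$; see \cite[Chapter 6]{Lick}. We write $\doteq$ for equality up to a factor $\pm t^j$. We use the following facts.
\begin{itemize}
\item[(i)] $\Delta$ is multiplicative under connected sum, and $\Delta_K(1)=\pm1$ for a knot $K$.
\item[(ii)] If $f\in\Z[t]$ and $f(1)=\pm1$, then $f(t)f(t^{-1})\doteq\Delta_K$ for some knot $K$ \cite{Seifert}.
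\item[(iii)] If $L$ is alternating and non-split, then $\Delta_L(-t)$ is nonzero and its coefficients all have the same sign \cite{Crowell,Murasugi}.
\item[(iv)] If $K$ is a positive knot, then $\Delta_K\doteq1+\sum_{j\geq1}c_j(t-2+t^{-1})^j$ with all $c_j\geq0$ \cite{Cromwell}.
\end{itemize}

\subsection{Colorings}
From now on we put $s=-t$. Let $M$ be a $\Lambda$-module. An \emph{$M$-coloring} of an oriented link or tangle diagram assigns an element of $M$ to each arc, so that at every crossing
\begin{equation}\label{eq coloring}
(1+s)\,o=l+s\,r.
\end{equation}
Here $o$ is the color of the overarc, and $l$ and $r$ are the colors of the underarcs to its left and to its right.

\begin{lemma}\label{lem colorings}
Let $f\in\Lambda$ be nonzero and let $R=\Lambda/(f)$. The module of $R$-colorings of any diagram of $L$ is isomorphic to $A(L)/fA(L)\oplus R$.
\end{lemma}

\begin{proof}
The equations \eqref{eq coloring} are the rows of the Alexander matrix of the Wirtinger presentation. This matrix presents $A(L)\oplus\Lambda$; see \cite[Chapter 11]{Lick}. Hence the colorings form the module $\operatorname{Hom}_\Lambda(A(L)/fA(L),R)\oplus R$. Now $A(L)/fA(L)$ is a direct sum of modules $\Lambda/(d)$ with $d\mid f$, and $\operatorname{Hom}_\Lambda(\Lambda/(d),R)\cong\Lambda/(d)$.
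\end{proof}

\subsection{Positive multiples}
We need the one-variable case of P\'olya's theorem on positive forms \cite[Theorem 56]{HLP}.

\begin{theorem}\label{thm Polya}
If a monic polynomial $g\in\R[x]$ has no zero in $[0,\infty)$, then for large $N$ all coefficients of $(1+x)^Ng(x)$ are strictly positive.
\end{theorem}

\section{The value of a tangle}\label{sect values}

Set
\[\xi=\frac{(1-s)^2}{s}=-(t+2+t^{-1}),\qquad w=\frac{(1+s)^2}{s}=\xi+4,\qquad h=\frac{1+s}{s}.\]
Note that $\xi\in[0,\infty)$ exactly when $t$ is real and negative, and that $\xi\in(-\infty,-4]$ exactly when $t$ is real and positive.

Fix a monic square-free nonconstant polynomial $g\in\Q[\xi]$ with $g(0)\neq0$ and $g(-4)\neq0$. Let $\cO\subset\Q(t)$ be the ring of rational functions with no pole at any $t$ for which $g(\xi(t))=0$. Let $\cO_0=\cO\cap\Q(\xi)$. An element of $\cO_0$ is a unit if and only if it vanishes at no root of $g$. The elements $s$, $1\pm s$, $\xi$, $w$ and $h$ are units of $\cO$. The substitution $t\mapsto t^{-1}$ is an involution of $\cO$ that fixes $\cO_0$. We denote it by a bar.

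\subsection{Tangles}
By a \emph{tangle} we mean an oriented tangle diagram in a square with ends NW, SW, NE, SE, such that NW and SE are incoming and NE and SW are outgoing. Thus the upper ends point east and the lower ends point west.

\begin{definition}
A tangle $U$ has \emph{value} $\gamma\in\cO_0$ if the following holds for every $\cO$-module $M$ and all $a,b\in M$. There is exactly one $M$-coloring of $U$ with color $a$ at NW and color $b$ at SW, and its colors at NE and SE are
\[a-c(a-b)\quad\text{and}\quad b-c(a-b),\qquad\text{where }c=\gamma/h.\]
\end{definition}

Let $\sigma$ denote the unoriented crossing whose overstrand joins the lower left end to the upper right end, and let $\sigma^{-1}$ denote the other crossing. We use the following constructions.
\begin{itemize}
\item The \emph{clasp} $X$ consists of two crossings $\sigma$ side by side.
\item The \emph{sum} $U+V$ is obtained by placing $V$ to the right of $U$ and joining the adjacent ends.
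\item $U^\dagger$ is obtained by reflecting $U$ in the vertical axis and reversing all orientations.
\item $U^\top$ is obtained by reflecting $U$ in the diagonal through NW and SE.
\end{itemize}
Both reflections take place in the plane of the diagram, so overarcs remain overarcs. For example, $X^\dagger$ consists of two crossings $\sigma^{-1}$ side by side.

\begin{lemma}\label{lem operations}
Let $U$ and $V$ have values $\gamma$ and $\gamma'$.
\begin{itemize}
\item[(a)] $X$ has value $w$.
\item[(b)] $U+V$ has value $\gamma+\gamma'$.
\item[(c)] $U^\dagger$ has value $-\gamma$.
\item[(d)] If $\gamma$ is a unit, then $U^\top$ has value $w/\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each of the four arcs of $X$ contains one end. Let $a,b,a',b'$ be the colors at NW, SW, NE, SE. The two crossings give $(1+s)b=a'+sa$ and $(1+s)a'=b+sb'$. Hence $a'=a-(1+s)(a-b)$ and $b'=a'-(a-b)$. So $c=1+s$ and $hc=w$.

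(b) The difference between the upper and the lower color is the same on both sides of $U$ and of $V$. Hence the constants $c$ add.

(c) The reflection and the reversal each interchange $l$ and $r$ in \eqref{eq coloring}. So $U$ and $U^\dagger$ have the same colorings, with the west and east ends interchanged.

(d) Interchanging $l$ and $r$ in \eqref{eq coloring} amounts to replacing $s$ by $s^{-1}$. So the $M$-colorings of $U^\top$ are the colorings of $U$ by the module $M$ twisted by the bar. They are parametrized by $(a,b)\in M^2$, and their colors at NW, SW, NE, SE are
\[a,\qquad a-\bar c\,(a-b),\qquad b,\qquad b-\bar c\,(a-b).\]
Since $\bar c=\gamma/(1+s)$ is a unit, the first two colors can be prescribed freely, and they determine the coloring. The value is $h/\bar c=w/\gamma$.
\end{proof}

\subsection{Ladders}
Consider four horizontal wires, numbered $1$ to $4$ from top to bottom. Wires $1$ and $2$ point east, and wires $3$ and $4$ point west. A \emph{column} consists of one crossing $\sigma$ between wires $1$ and $2$ and one crossing $\sigma$ between wires $3$ and $4$.

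\begin{definition}
Let $U$ be a tangle and $n\geq1$. Place $n$ columns side by side. Between any two consecutive columns, insert a copy of $U$, called a \emph{rung}, on wires $2$ and $3$. Join wires $2$ and $3$ by an arc at the far left and by an arc at the far right. The ends of wires $1$ and $4$ remain free. The resulting tangle is the \emph{ladder} $\Lad_n(U)$.
\end{definition}

\begin{proposition}\label{prop ladder}
Let $U$ have value $-\gamma$. Put $\tau=\xi+2+\gamma$, and define $u_0=0$, $u_1=1$ and $u_{k+1}=\tau u_k-u_{k-1}$. If $\xi+\gamma$ and $u_n$ are units, then $\Lad_n(U)$ has value
\begin{equation}\label{eq ladder}
\Phi_n(\gamma)=\frac{n\gamma+\xi(1+B_n)}{\xi+\gamma},\qquad\text{where }B_n=\sum_{k=1}^{n-1}\frac{u_k+u_{n-k}}{u_n}.
\end{equation}
For $n=3$ we have $u_3=(\xi+\gamma+1)(\xi+\gamma+3)$ and
\begin{equation}\label{eq ladder3}
\Phi_3(\gamma)=3-\frac{2\xi}{\xi+\gamma+1}.
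\end{equation}
\end{proposition}

\begin{proof}
Let $(a_1,a_2,a_3,a_4)$ be the colors of the wires on a vertical line that avoids the columns and the rungs. Put
\[p=a_2-a_1,\qquad m=a_3-a_4,\qquad v=a_2-a_3,\]
\[I=a_1-a_4-sv=(1-s)v-p+m.\]
We move the line from left to right. The colors to the left of a column or a rung extend uniquely across it. By \eqref{eq coloring}, a column produces the new colors
\[(a_2,\ a_2+s^{-1}p,\ a_4,\ a_4-sm).\]
Thus it increases $a_1$ by $p$, replaces $(p,m)$ by $(s^{-1}p,sm)$, and preserves $I$. A rung adds $\gamma v/h$ to both $a_2$ and $a_3$, and so it preserves $v$ and $I$.

For $0\leq k\leq n$, let $v_k$ be the value of $v$ after $k$ columns. For $0\le k<n$, let $p_k$ be the value of $p$ just before column $k+1$. At that place $m=I-(1-s)v_k+p_k$. Computing $I$ just after that column gives
\[I=(1-s)v_{k+1}-s^{-1}p_k+s\bigl(I-(1-s)v_k+p_k\bigr).\]
After dividing by $1-s$, this becomes
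\begin{equation}\label{eq p}
hp_k=v_{k+1}-sv_k-I.
\end{equation}
For $1\le k<n$ we have $p_k=s^{-1}p_{k-1}+\gamma v_k/h$. Substituting \eqref{eq p}, we obtain
\begin{equation}\label{eq v}
v_{k+1}-\tau v_k+v_{k-1}=(1-s^{-1})I.
\end{equation}

The two joining arcs impose $v_0=v_n=0$. Prescribe the colors $a$ at NW and $b$ at SW, so that $I=a-b$. The only remaining parameter is the color of the left joining arc, or equivalently, by \eqref{eq p}, the element $v_1$. By \eqref{eq v}, $v_n$ equals $u_nv_1$ plus a multiple of $I$. Since $u_n$ is a unit, there is exactly one coloring. It is given by
\[v_k=\frac{(1-s)I}{s(\xi+\gamma)}\left(1-\frac{u_k+u_{n-k}}{u_n}\right),\]
because this sequence satisfies \eqref{eq v} and vanishes for $k=0$ and $k=n$.

Let $a'$ and $b'$ be the colors at NE and SE. Then $a'-b'=I$, since $v_n=0$. Moreover $a'=a+\sum_kp_k$, so \eqref{eq p} yields
\[h(a-a')=nI-(1-s)\sum_{k=1}^{n-1}v_k=\left(n-\frac{\xi\,(n-1-B_n)}{\xi+\gamma}\right)I.\]
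This is \eqref{eq ladder}. Finally, $u_3=\tau^2-1$ and $B_3=2/(\tau-1)$, which gives \eqref{eq ladder3}.
\end{proof}

\section{Alternating tangles}\label{sect alt}

Call an end of a diagram \emph{over} or \emph{under} according to how the strand entering at that end passes its first crossing. When two alternating diagrams are glued, the result is alternating provided that over ends are joined to under ends. For a tangle $U$, let $\widehat U$ be the projection obtained by joining the four ends to one additional crossing outside the square.

\begin{definition}
A tangle $U$ is \emph{good} if
\begin{itemize}
\item[(G1)] it is alternating, the ends NW and SE are under, and the ends SW and NE are over;
\item[(G2)] it has no closed component;
\item[(G3)] $\widehat U$ is nonseparable.
\end{itemize}
A tangle is \emph{horizontal} if the strand from NW ends at NE, and \emph{vertical} if it ends at SW. We denote by $\cS\subset\cO_0$ the set of values of good horizontal tangles, and by $\cS'\subset\cO_0$ the set of values of good vertical tangles.
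\end{definition}

\begin{remark}\label{rem substitution}
If one crossing of a nonseparable projection is replaced by a tangle satisfying (G3), the result is nonseparable. Indeed, the new checkerboard graph is a 2-sum of two graphs without loops or cut vertices: they are glued along an edge, which is then deleted.
\end{remark}

\begin{proposition}\label{prop closure}
The sets $\cS$ and $\cS'$ have the following properties.
\begin{itemize}
\item[(a)] $w\in\cS$, \ $\cS+\cS\subset\cS$ \ and \ $\cS+\cS'\subset\cS'$.
\item[(b)] The map $\gamma\mapsto w/\gamma$ interchanges the units in $\cS$ and the units in $\cS'$.
\item[(c)] If $\gamma\in\cS$, if $n\ge3$ is odd, and if $\xi+\gamma$ and $u_n$ are units, then $\Phi_n(\gamma)\in\cS'$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The clasp $X$ is good and horizontal; note that $\widehat X$ is the standard projection of the trefoil. Let $U$ and $V$ be good, with $U$ horizontal. Then $U+V$ satisfies (G1) and (G2), and it connects its ends as $V$ does. Its projection arises from that of $X$ by substituting $U$ and $V$ for the two crossings, so (G3) holds by Remark~\ref{rem substitution}. Now apply Lemma~\ref{lem operations}.

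(b) The operation $U\mapsto U^\top$ preserves (G1)--(G3) and interchanges horizontal and vertical tangles.

(c) Let $U$ be good and horizontal with value $\gamma$. By Proposition~\ref{prop ladder}, it suffices to show that $\Lad_n(U^\dagger)$ is good and vertical.

From top to bottom, the left ends of a column are under, over, under, over, and its right ends are over, under, over, under. The left ends of $U^\dagger$ are over, under, and its right ends are under, over. Hence every junction in the ladder, including the two joining arcs, connects an over end to an under end. This gives (G1).

Each rung preserves the wires. Each column interchanges wires $1,2$ and wires $3,4$. Since $n$ is odd, the strand from NW reaches the right joining arc on wire $2$ and returns to SW. Likewise, the strand from SE passes through the left joining arc and returns to NE. These two strands cover the whole diagram. So (G2) holds and the ladder is vertical.

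For (G3), first replace each rung by a single crossing. One checkerboard graph of the closed projection then consists of a path on $n$ vertices, given by the regions between wires $2$ and $3$, and of two more vertices, given by the top and the bottom region. These two are joined to each other and to every vertex of the path. This graph has no loop and no cut vertex. Remark~\ref{rem substitution} lets us put the rungs back.
\end{proof}

\section{The cone of values}\label{sect cone}

For $k\geq1$, consider the finite-dimensional real algebra
\[E_k=\R[\xi]/(g^k).\]
The ring $\cO_0$ maps onto the rational form $\Q[\xi]/(g^k)$ of $E_k$. An element of $\cO_0$ is a unit if and only if its image is invertible. We use the same letter for an element and for its image. Let $C_k$ be the closure of the image of $\cS$ in $E_k$.

\subsection{Stability properties}

\begin{lemma}\label{lem cone}
$C_k$ is a convex cone that contains $1$ and $\cS'$. If $x\in C_k$ is invertible, then $w/x\in C_k$.
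\end{lemma}

\begin{proof}
We only use parts (a) and (b) of Proposition~\ref{prop closure}. They show that $C_k$ is closed under addition and that $1/j=w/(jw)\in\cS'$ for every integer $j\geq1$.

Let $x\in C_k$ be invertible. If $\gamma\in\cS$ is close to $x$ and $j$ is large, then $\gamma+1/j$ is a unit in $\cS'$. So $w/(\gamma+1/j)\in\cS$, and in the limit $w/x\in C_k$. Taking $x=jw$, we get $1/j\in C_k$.

Now let $x\in C_k$ be arbitrary and let $m\geq1$ be an integer. For large $j$, the element $x_j=x+1/j\in C_k$ is invertible. Hence $m\,w/x_j\in C_k$, and inverting again gives $x_j/m\in C_k$. In the limit $x/m\in C_k$. Being closed and stable under addition, $C_k$ is therefore a convex cone.

Finally, let $\gamma'\in\cS'$. For large $j$, the element $1+jw\in\cS'$ is a unit, so $\epsilon_j=w/(1+jw)$ lies in $\cS$. At each root of $g$, the $\epsilon_j$ take pairwise distinct values. So $\gamma'+\epsilon_j\in\cS'$ is a unit for large $j$. Then $w/(\gamma'+\epsilon_j)\in\cS$, and hence $\gamma'+\epsilon_j\in C_k$. Since $\epsilon_j\to0$, we get $\gamma'\in C_k$.
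\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem division}
If $x\in C_1$, then $x/\xi\in C_1$.
\end{lemma}

\begin{proof}
Since $g$ is square-free, convergence in $E_1$ means convergence of the values at each root $\rho$ of $g$.

Let $\gamma\in\cS$ be such that $\xi+\gamma=\tau-2$ and $w+\gamma=\tau+2$ are units. For each root $\rho$, write $\tau(\rho)=\lambda+\lambda^{-1}$ with $\lambda=\lambda_\rho$ and $|\lambda|\geq1$. Then $\lambda\neq\pm1$, and
\[u_n(\rho)=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}.\]
If this number is nonzero, then
\[B_n(\rho)=\sum_{k=1}^{n-1}\frac{\lambda^k+\lambda^{n-k}}{1+\lambda^n}=\frac{2(\lambda^n-\lambda)}{(\lambda-1)(\lambda^n+1)}.\]

By Dirichlet's approximation theorem, there is a sequence of odd integers $n\to\infty$ along which $\lambda_\rho^{\,n-1}\to1$ for all $\rho$ with $|\lambda_\rho|=1$. Along this sequence, each $\lambda_\rho^{\,n}$ tends either to $\lambda_\rho\neq\pm1$ or to $\infty$. Therefore $u_n$ is eventually a unit, and $B_n$ stays bounded in $E_1$. By Proposition~\ref{prop closure}(c) and Lemma~\ref{lem cone}, the elements $\Phi_n(\gamma)/n$ lie in $C_1$. By \eqref{eq ladder}, they converge to $\gamma/(\xi+\gamma)$.

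By continuity, $x/(\xi+x)\in C_1$ for every $x\in C_1$ such that $\xi+x$ and $w+x$ are invertible. For an arbitrary $x\in C_1$, this applies to $\epsilon x$ when $\epsilon>0$ is small. Dividing by $\epsilon$ gives $x/(\xi+\epsilon x)\in C_1$, and we let $\epsilon\to0$.
\end{proof}

\subsection{The cone is the whole algebra}

\begin{proposition}\label{prop everything}
If $g$ has no root in $[0,\infty)$, then $C_k=E_k$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Suppose first that $k=1$. By Lemmas~\ref{lem cone} and~\ref{lem division}, we have $\xi^{-i}\in C_1$ for all $i\geq0$. Theorem~\ref{thm Polya} provides a relation
\[\sum_{i=0}^{d}m_i\,\xi^{-i}=0\quad\text{in }E_1,\]
with $d\geq\deg g$ and all $m_i>0$. Hence $C_1$ contains $-\xi^{-i}$ for $0\leq i\leq d$ as well. These elements span $E_1$, so $C_1=E_1$.

Now let $k\geq2$ and assume that $C_{k-1}=E_{k-1}$. The image of $C_k$ in $E_{k-1}$ is convex and dense, so it is all of $E_{k-1}$. Let $J$ be the kernel of $E_k\to E_{k-1}$. Then $J^2=0$ and $gJ=0$, so $J$ is an $E_1$-module.

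We claim that $C_k\cap J$ is stable under $z\mapsto-z$. Let $z\in C_k\cap J$. Choose $x\in C_k$ such that $\xi+x$, $\xi+x+1$ and $\xi+x+3$ are invertible, and put $e=(\xi+x+1)^{-1}$. For every $\mu\geq0$, the element $x+\mu z\in C_k$ satisfies the same three conditions. By \eqref{eq ladder3}, Proposition~\ref{prop closure}(c), Lemma~\ref{lem cone} and continuity, $C_k$ contains
\[\Phi_3(x+\mu z)=\Phi_3(x)+2\mu\,\xi e^2z.\]
Dividing by $\mu$ and letting $\mu\to\infty$, we find $\xi e^2z\in C_k$. As $x$ varies, the class of $e$ runs over a dense subset of $E_1$. Hence $\xi e^2z\in C_k$ for all $e\in E_1$. Now $E_1$ is a product of copies of $\R$ and $\CC$, and $\xi$ is a unit that is negative in each real factor. So $\xi e^2=-1$ for some $e\in E_1$, and the claim follows.

Given $x\in C_k$, choose $x'\in C_k$ with $x+x'\in J$. By the claim, $-x=x'-(x+x')$ lies in $C_k$. Thus $C_k$ is a linear subspace. For $x\in C_k$ and small $\epsilon$, it contains $w/(1+\epsilon x)$ by Lemma~\ref{lem cone}. Differentiating at $\epsilon=0$ gives $wx\in C_k$. Since $1\in C_k$ and $w$ generates the algebra $E_k$, we conclude that $C_k=E_k$.
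\end{proof}

Because the values are rational, this approximate statement has an exact consequence.

\begin{theorem}\label{thm clasp}
Suppose that $g$ has no root in $[0,\infty)$, and let $k\geq1$. Then there is a good horizontal tangle $W$ whose value is congruent to $-w$ modulo $g^k$.
\end{theorem}

\begin{proof}
Let $d=\dim E_k$. By Proposition~\ref{prop everything}, there are $\gamma_0,\dots,\gamma_d\in\cS$ whose images are the vertices of a $d$-simplex containing $-w$ in its interior. All these points are rational, so the barycentric coordinates of $-w$ are positive rational numbers. Clearing denominators gives positive integers $m_i$ and $N$ with
\[\sum_im_i\gamma_i\equiv-Nw\pmod{g^k}.\]
The element $\sum_im_i\gamma_i+(N-1)w$ lies in $\cS$ and is congruent to $-w$.
\end{proof}

\section{The main result}\label{sect main}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
The statement for a multiple of $f$ implies the statement for $f$, so we may assume that $f$ is not constant. Let $g\in\Q[\xi]$ be the monic square-free polynomial whose roots are the numbers $\xi(\alpha)$, for $\alpha$ a zero of $f$. By hypothesis, $g$ has no root in $[0,\infty)\cup\{-4\}$. For large $k$, $f$ divides $g^k$ in $\Lambda$. So it suffices to work modulo $g^k$. Put $R=\Lambda/(g^k)=\cO/(g^k)$, and let $W$ be as in Theorem~\ref{thm clasp}. The values of $W$ and $X^\dagger$ agree in $R$, and so do those of $W^\dagger$ and $X$.

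Let $D$ be a nonseparable diagram of $L$, and let $D_0$ be an alternating diagram with the same projection. Consider a crossing at which $D$ and $D_0$ differ. Rotate the picture so that both strands point downward. Then the upper left end of the crossing points east and the lower left end points west, so a tangle can be inserted on these two ends. We define two new diagrams $D_1$ and $D_2$ by making the following replacements at every such crossing.
\[
\begin{array}{c|c|c|c}
D_0&D&D_1&D_2\\ \hline
\sigma&\sigma^{-1}&X^\dagger+\sigma&W+\sigma\\
\sigma^{-1}&\sigma&X+\sigma^{-1}&W^\dagger+\sigma^{-1}
\end{array}
\]
The diagram $D_1$ is obtained from $D$ by Reidemeister II moves, so it represents $L$. Let $L'$ be the link represented by $D_2$.

By (G1), $W$ has the same pattern of over and under ends as $\sigma$, and $W^\dagger$ has the same pattern as $\sigma^{-1}$. Since $D_0$ is alternating, so is $D_2$. Since $W$ is horizontal and has no closed component, $L'$ has as many components as $L$. By Remark~\ref{rem substitution}, $D_2$ is nonseparable. Hence $L'$ is prime and non-split.

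By the definition of the value, restriction to the common part of $D_1$ and $D_2$ identifies their modules of $R$-colorings. Lemma~\ref{lem colorings} gives
\[A(L)/g^kA(L)\oplus R\;\cong\;A(L')/g^kA(L')\oplus R.\]
These modules have finite length, so we may cancel $R$. This proves the first statement.

For the second, suppose that $A(K)$ is a summand of $A(K')$ with $K'$ alternating. Then $\Delta_K$ divides $\Delta_{K'}$, and it has no negative zero by Section~\ref{sect Alexander}(iii). Conversely, suppose that $\Delta_K$ has no negative zero. Normalize it to be a polynomial with nonzero constant term. The first statement, with $f=\Delta_K^2$, gives a prime alternating knot $K'$ with $A(K')/fA(K')\cong A(K)$. Let $p$ be an irreducible factor of $\Delta_K$ of multiplicity $e$. A summand $\Lambda/(p^a)$ of $A(K')$ yields a summand $\Lambda/(p^{\min(a,2e)})$ of $A(K)$, which forces $a\leq e$. Hence the $p$-primary parts of $A(K')$ and $A(K)$ are isomorphic for every such $p$, and $A(K)$ is a summand of $A(K')$.
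\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}]
Clearly (b) implies (a), and (a) implies (c) by facts (i) and (iii) of Section~\ref{sect Alexander}.

Assume (c). By fact (ii), there is a knot $K$ with $\Delta_K\doteq f(t)f(t^{-1})$, and this polynomial has no negative zero. By Theorem~\ref{thm 3}, the module $A(K)=A(K)/\Delta_KA(K)$ is a quotient of $A(K')$ for some prime alternating knot $K'$. Thus $f$ divides $\Delta_{K'}$ over $\Q$. Since $f(1)=\pm1$, the polynomial $f$ is primitive, and it divides $\Delta_{K'}$ over $\Z$. The diagram of $K'$ that we constructed is nonseparable, so $\Delta_{K'}\doteq F_{T(i)}|_t$ for each of its segments $i$ by \cite[Theorem 1.1]{BMS}. This proves (b).

For links, the condition is necessary by fact (iii). Conversely, write $f=\pm c\,(t-1)^mf_0$ with $c\ge1$ an integer, $f_0$ primitive and $f_0(1)\neq0$. The unlink with two components has module $\Lambda$. So Theorem~\ref{thm 3} gives a non-split alternating link $L'$ such that $\Lambda/(f_0)$ is a quotient of $A(L')$. Then $f_0$ divides $\Delta_{L'}$. Now take the connected sum of $L'$ with $m$ Hopf links and with the antiparallel $(2,2c)$ torus link, whose Alexander polynomials are $t-1$ and $c\,(t-1)$.
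\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor 2}]
Let $\alpha\neq0,1$ be algebraic, with primitive minimal polynomial $f\in\Z[t]$ of degree $d$, and put $\beta=(1-\alpha)^{-1}$. The primitive minimal polynomial of $\beta$ is $x^df(1-x^{-1})$, whose leading coefficient is $f(1)$. So $\beta$ is an algebraic integer if and only if $f(1)=\pm1$. A conjugate of $\alpha$ is negative if and only if the corresponding conjugate of $\beta$ lies in $(0,1)$. The first statement now follows from Theorem~\ref{thm 1}.

The numbers $\beta=a+b\sqrt{-1}$ with $a,b\in\Z[\sqrt2]$ and $b\neq0$ are algebraic integers with no real conjugate, and they are dense in $\CC$. This proves the second statement.
\end{proof}

\section{A second class: positive knots}\label{sect positive}

We now run the same argument with a sign condition in place of (G1). Both crossings of $X$ are positive, and both crossings of a column are negative. Each of the operations $\dagger$ and $\top$ reverses the signs of all crossings.

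\begin{proof}[Proof of Theorem~\ref{thm 4}]
The conditions are necessary by facts (i) and (iv) of Section~\ref{sect Alexander}. For the converse, we may assume that $f$ is irreducible and nonconstant, because connected sums of positive knots are positive. Note that $f(-1)$ is odd, hence nonzero. Let $g$ be the minimal polynomial of $\xi(\alpha)$, where $\alpha$ is a zero of $f$. Then $g$ has no root in $(-\infty,-4]\cup\{0\}$.

In this proof, let $\cS$ and $\cS'$ be the sets of values of the horizontal, respectively vertical, tangles that have no closed component and only negative crossings. Let $C$ be the closure of $\cS$ in $E_1$. This class of tangles contains $X^\dagger$. It is stable under adding a horizontal member, under $U\mapsto(U^\dagger)^\top$, and under $U\mapsto\Lad_n(U)$ for $U$ horizontal and $n$ odd. Thus Proposition~\ref{prop closure} holds with $-w$ in place of $w$ in (a) and (b), and with $\Phi_n(-\gamma)$ in place of $\Phi_n(\gamma)$ in (c).

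The proof of Lemma~\ref{lem cone}, with $-w$ for $w$, shows that $C$ is a convex cone containing $1$, $-w$ and $\cS'$. The proof of Lemma~\ref{lem division}, with $-\gamma$ for $\gamma$, shows that $C$ is stable under multiplication by $\eta=-4/\xi$. Since $-w\eta/4=1-\eta$, we obtain
\[\eta^i\in C\quad\text{and}\quad\eta^i-\eta^{i+1}\in C\qquad\text{for all }i\geq0.\]

We claim that $C=E_1$. Let $\ell$ be a linear form that is nonnegative on $C$. The sequence $b_i=\ell(\eta^i)$ is nonnegative and nonincreasing, hence bounded. It has the form $b_i=\sum_\rho\kappa_\rho\,\eta(\rho)^i$, where $\rho$ runs over the roots of $g$ and the numbers $\eta(\rho)$ are distinct. Boundedness forces $\kappa_\rho=0$ whenever $|\eta(\rho)|>1$. By the hypothesis on $g$, no $\eta(\rho)$ lies in $[0,1]$. So the real polynomial $\prod_{|\eta(\rho)|\le1}(x-\eta(\rho))$ has no zero in $[0,\infty)$. Theorem~\ref{thm Polya} now gives a relation $\sum_{i=0}^dm_ib_i=0$ with all $m_i>0$. Hence $b_0=0$, and so all $b_i$ vanish. The powers of $\eta$ span $E_1$, so $\ell=0$. This proves the claim.

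As in Theorem~\ref{thm clasp}, it follows that $\cS$ contains an element congruent to $w$ modulo $g$. Let $W$ be a corresponding tangle. Take a diagram of a knot $K$ with $f\mid\Delta_K$. By a Reidemeister II move, replace each positive crossing by a copy of $X$ next to a negative crossing. Then replace each of these copies of $X$ by $W$. We obtain a diagram of a knot $K'$ with only negative crossings and with the same module of $\Lambda/(g)$-colorings. Since $f$ divides $g$ in $\Lambda$, Lemma~\ref{lem colorings} shows that $A(K')/fA(K')\neq0$. Thus $f$ divides $\Delta_{K'}$. The mirror image of $K'$ is a positive knot with the same Alexander polynomial.
\end{proof}

\section{Examples}

\begin{example}
Let $f=t^2-3t+1$ be the Alexander polynomial of the figure-eight knot, so that $g=\xi+5=w+1$. The good horizontal tangle
\[W=X+\bigl(X+(X+X)^\top\bigr)^\top\]
has eight crossings. Its value is
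\[w+\frac{w}{w+\frac12}=-w+\frac{4w(w+1)}{2w+1},\]
which is congruent to $-w$ modulo $g$.

No ladder is needed here, but in general sums and transposes of $X$ do not suffice. At a root of $g$ where $w$ is not real, their values stay in the convex sector spanned by $1$ and $w$, which does not contain $-w$.
\end{example}

\begin{example}
By \eqref{eq ladder3}, the ladder $\Lad_3(X^\dagger)$ has value $(4w-1)/(2w-3)$. Joining NW to NE and SW to SE produces an alternating knot with ten crossings. It has a nonconstant coloring when $4w=1$, so its Alexander polynomial is divisible by $4t^2-7t+4$.
\end{example}

\begin{example}
For an integer $N\geq1$, consider
\[f_N=t^4\bigl(1+w^2(w-N)^2\bigr),\qquad w=2-t-t^{-1}.\]
This polynomial satisfies $f_N(1)=1$ and has no real zero. By Theorem~\ref{thm 1}, it divides the Alexander polynomial of a prime alternating knot. Solving $w(w-N)=\pm\sqrt{-1}$, we find two zeros of the form $t=2-N+O(1/N)$. As $N$ grows, these zeros approach the negative real axis while their real parts tend to $-\infty$.
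\end{example}

\end{document}
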